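\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Varent}{\mathrm{Varent}}

\title{Concentration of information on discrete groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon, Huang, Pedrotti and Salez proved that, among reversible conjugacy-invariant random walks with given jump rates, the free Abelian walk has the largest varentropy up to a universal factor. We give a short, self-contained proof of their theorem, including its sharpness. The key observation is that a Poisson power of any one generator can be split off from the walk as an independent factor, even when the group is not commutative. The upper bound then follows from the local Poincar\'e inequality and Jensen's inequality. The argument also improves the constants and shows that reversibility is unnecessary.
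\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fluctuations of the information content}

Consider a random variable $X$ with density $f$ with respect to some reference measure. Its \emph{information content} is $-\log f(X)$. The mean of this quantity is the entropy of $X$, and its variance
\begin{eqnarray*}
\Varent(X) & := & \Var\left[\log f(X)\right]
\end{eqnarray*}
is the \emph{varentropy}. Both are additive over independent coordinates. For a vector with $d$ i.i.d.\ entries, the information content therefore typically lies within $O(\sqrt d)$ of its mean, which is a quantitative form of the Asymptotic Equipartition Property \cite{CT}.

Such concentration can survive without independence. Bobkov and Madiman \cite{BM} showed that $\Varent(X)=O(d)$ for every log-concave vector in $\dR^d$. On discrete spaces, estimates of this type are sought because they lead to cutoff for Markov chains \cite{S1,S2}. Hermon, Huang, Pedrotti and Salez \cite{HHPS} found a sharp one for conjugacy-invariant random walks on groups. The purpose of this paper is to give a simpler proof of their result.

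\subsection{Setup and main result}

Let $\dX$ be a discrete group with identity $o$. Densities on $\dX$ are taken with respect to the counting measure. For $z\in\dX$ and $g\colon\dX\to\dR$, we write
\begin{eqnarray*}
(\nabla_z g)(x) & := & g(xz)-g(x).
\end{eqnarray*}
Given a finitely supported rate function $\mu\colon\dX\to[0,\infty)$, let $(X_t)_{t\ge0}$ be the continuous-time random walk started at $o$, with generator and semi-group
\begin{eqnarray*}
L \ := \ \sum_{z\in\dX}\mu(z)\nabla_z & \textrm{ and } & P_t \ := \ e^{tL}.
\end{eqnarray*}
These are bounded operators on $\ell^\infty(\dX)$. The total mass of $\mu$, set to $1$ in \cite{HHPS}, will play no role. The following hypothesis is in force throughout.

\begin{assumption}[Conjugacy invariance]\label{as:conj}
We have $\mu(zwz^{-1})=\mu(w)$ for all $z,w\in\dX$.
\end{assumption}

The walk is called \emph{reversible} if $\mu(z)=\mu(z^{-1})$ for all $z$. Equivalently,
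\begin{eqnarray}
\label{sym}
\mu & = & \sum_{i=1}^d\mu_i\left(\delta_{e_i}+\delta_{e_i^{-1}}\right)
\end{eqnarray}
for some generators $e_1,\ldots,e_d\in\dX$ and rates $\mu_1,\ldots,\mu_d>0$. The \emph{free Abelian walk} is the case where $\dX=\dZ^d$ and $(e_1,\ldots,e_d)$ is the canonical basis. Finally, set $\cV(0):=0$ and
\begin{eqnarray*}
\forall \lambda>0,\qquad \cV(\lambda) & := & \lambda\log^2\left(1+\frac1{\sqrt\lambda}\right).
\end{eqnarray*}
Here is \cite[Theorem 1]{HHPS}, with the constants that our proof provides.

\begin{theorem}[Main estimate]\label{th:main}
If $\mu$ has the form (\ref{sym}), then
\begin{eqnarray}
\label{upper}
\forall t\ge0,\qquad \Varent(X_t) & \le & 8\sum_{i=1}^d\cV(\mu_it).
\end{eqnarray}
Conversely, the free Abelian walk satisfies
\begin{eqnarray}
\label{lower}
\forall t\ge0,\qquad \Varent(X_t) & \ge & \frac14\sum_{i=1}^d\cV(\mu_it).
\end{eqnarray}
\end{theorem}

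We will prove the upper bound in a stronger form, from which (\ref{upper}) follows by using the $m=2d$ terms of (\ref{sym}).

\begin{theorem}[Non-reversible version]\label{th:general}
Write $\mu=\sum_{j=1}^m r_j\delta_{z_j}$, where $r_1,\ldots,r_m>0$ and where $z_1,\ldots,z_m\in\dX$ need not be distinct. Then
\begin{eqnarray*}
\forall t\ge0,\qquad \Varent(X_t) & \le & \sum_{j=1}^m\min\left\{1,\,4\cV(r_jt)\right\}.
\end{eqnarray*}
\end{theorem}

\begin{corollary}[Uniform bound]\label{co:d}
At all times, $\Varent(X_t)\le|\mathrm{supp}(\mu)|$. In particular, $\Varent(X_t)\le 2d$ when $\mu$ has the form (\ref{sym}).
\end{corollary}

\begin{remark}[Constants]
In \cite{HHPS}, the constants $8$ and $2$ above are $43$ and $16$ respectively, and the constant in (\ref{lower}) is not explicit.
\end{remark}

\subsection{Relation to earlier work}

The only previous proof of Theorem \ref{th:main} that we know of is the original one. We keep its plan, which is to apply a local Poincar\'e inequality to the logarithm of the heat kernel and then bound the resulting gradient. The four steps of that proof change as follows.
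\begin{enumerate}
\item In \cite[Theorem 2 and Corollary 3]{HHPS}, the Poincar\'e inequality comes from a computation of the iterated carr\'e du champ $\Gamma_2$. We use the identity $\nabla_zL=L\nabla_z$ instead.
\item The core of \cite{HHPS} is the construction of an insertion map on words, the counting of its fibres, a change-of-measure formula, and the identification of the law of a path statistic (Lemmas 1--3 there). We replace all of this with the rule $e^{M+M'}=e^Me^{M'}$ for commuting operators.
\item The gradient is then symmetrized using reversibility, and bounded by an auxiliary Poisson expectation which is estimated in two separate regimes \cite[Proposition 1 and Lemma 4]{HHPS}. We use the convexity of $u\mapsto\cosh\sqrt u$ instead, so that the only Poisson expectation to compute is the mean.
\item Sharpness is derived in \cite[Lemma 5]{HHPS} from compactness, a small-time expansion and the local central limit theorem. We use one covariance computation, valid at all times.
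\end{enumerate}

We claim no novelty for the first step. The commutation of a central measure with translations already underlies the work of Diaconis and Shahshahani \cite{DS}. The semi-group interpolation is that of Bakry and \'Emery \cite{BE}, and combining it with an exact commutation is standard for Poisson and L\'evy processes \cite{AL,Cha}. Also, the intermediate inequality (\ref{ratio}) below appears in \cite{HHPS}, with a path statistic in place of our variable $N$. What differs is how it is obtained and how it is used. Our lower bound follows the covariance method of Cacoullos \cite{Cac}.

The closest later work is that of Blachar, Hermon and Salez \cite{BHS}. They realize a walk on a finite Abelian group as the image of independent Poisson variables and project a weighted Poincar\'e inequality. This bounds the varentropy in terms of the entropy production and the smallest jump rate, without reversibility. Our factorization (\ref{split}) can be viewed as the part of their representation that survives on non-commutative groups. Other varentropy bounds for finite non-negatively curved chains, which also involve the smallest rate, are given in \cite{S1,PS1,Oka}. Finally, Lemma \ref{lm:ratio} below controls a $\chi^2$-divergence between two non-equilibrium laws. Such divergences are used by Pedrotti and Salez \cite{PS2} to estimate mixing windows directly.

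\section{Proof of Theorem \ref{th:main}}

Conjugacy invariance enters the proof at a single place. The translations $T_z:=\mathrm{Id}+\nabla_z$ satisfy $T_zT_w=T_{zw}$, so Assumption \ref{as:conj} gives $T_zLT_z^{-1}=\sum_w\mu(w)\nabla_{zwz^{-1}}=L$. In other words,
\begin{eqnarray}
\label{commute}
\forall z\in\dX,\qquad \nabla_zL & = & L\nabla_z.
\end{eqnarray}
From this we deduce a Poincar\'e inequality (Section \ref{sec:poincare}) and a gradient estimate (Section \ref{sec:gradient}), which together give the upper bound. The lower bound is proved in Section \ref{sec:free}. All claims are trivial at $t=0$, so we fix $t>0$ and write
\begin{eqnarray*}
X \ := \ X_t & \textrm{ and } & f(x) \ := \ \PP(X=x).
\end{eqnarray*}

\subsection{Local Poincar\'e inequality}
\label{sec:poincare}

We set $\Var(Z)=\infty$ when $Z\notin L^2$. The formula $\Var(Z)=\frac12\EE[(Z-Z')^2]$, where $Z'$ is an independent copy of $Z$, then holds for every real random variable $Z$.

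\begin{lemma}[Local Poincar\'e inequality]\label{lm:poincare}
For every $g\colon\dX\to\dR$,
\begin{eqnarray*}
\Var\left[g(X)\right] & \le & t\sum_{z\in\dX}\mu(z)\,\EE\left[(\nabla_zg(X))^2\right].
\end{eqnarray*}
\end{lemma}

\begin{proof}
Assume first that $g$ is bounded, and let $g_s:=P_{t-s}g$ for $s\in[0,t]$. By (\ref{commute}) and Jensen's inequality, $(\nabla_zg_s)^2=(P_{t-s}\nabla_zg)^2\le P_{t-s}[(\nabla_zg)^2]$. Hence
\begin{eqnarray*}
\frac{\dd}{\dd s}P_s[g_s^2] & = & P_s\left[L(g_s^2)-2g_sLg_s\right]
\ = \ \sum_{z}\mu(z)P_s\left[(\nabla_zg_s)^2\right]
\ \le \ \sum_{z}\mu(z)P_t\left[(\nabla_zg)^2\right].
\end{eqnarray*}
Integrating over $s\in[0,t]$ and evaluating at $o$ gives the claim. For general $g$, truncate at levels $\pm n$, which does not increase $|\nabla_zg|$, and let $n\to\infty$ using Fatou's lemma in the above formula for the variance.
\end{proof}

\subsection{Translates of the heat kernel}
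\label{sec:gradient}

To apply Lemma \ref{lm:poincare} to $\log f$, we need to compare $f(x)$ with $f(xz)$. Fix $z\in\dX$ and a number $\lambda$ with $0<\lambda\le t\mu(z)$. By (\ref{commute}),
\begin{eqnarray*}
P_t & = & e^{tL-\lambda\nabla_z}\,e^{\lambda\nabla_z}.
\end{eqnarray*}
Both factors are Markov operators. Indeed, $tL-\lambda\nabla_z$ generates the random walk with non-negative rates $t\mu-\lambda\delta_z$. Let $Y$ be the position of that walk at time $1$, starting from $o$. The second factor $e^{\lambda\nabla_z}=e^{-\lambda}\sum_{n\ge0}\frac{\lambda^n}{n!}T_{z^n}$ multiplies the current state on the right by a Poisson power of $z$. Since only the law of $X$ matters, we may therefore assume that
\begin{eqnarray}
\label{split}
X & = & Yz^N,\qquad\textrm{where $N\sim\mathrm{Poisson}(\lambda)$ is independent of $Y$.}
\end{eqnarray}

\begin{lemma}[Cost of a translation]\label{lm:ratio}
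Almost surely $f(Xz)>0$, and
\begin{eqnarray*}
\EE\left[\frac{f(X)}{f(Xz)}\right] & \le & 1+\frac1\lambda.
\end{eqnarray*}
\end{lemma}

\begin{proof}
Fix $x$ with $f(x)>0$. By (\ref{split}) and the relation $\PP(N=n+1)=\frac{\lambda}{n+1}\PP(N=n)$,
\begin{eqnarray}
\label{ratio}
f(xz) & \ge & \sum_{n\ge0}\PP(N=n+1)\,\PP(Yz^n=x)
\ = \ f(x)\,\EE\left[\left.\frac{\lambda}{N+1}\,\right|X=x\right].
\end{eqnarray}
Thus $f(xz)>0$, and Jensen's inequality gives $f(x)/f(xz)\le\EE[N+1\,|\,X=x]/\lambda$. Averaging with respect to the law of $X$ finishes the proof, because $\EE[N]=\lambda$.
\end{proof}

This single moment is enough to control the logarithmic gradient, for all values of $\lambda$ at once.

\begin{proposition}[Gradient estimate]\label{pr:gradient}
Whenever $0<\lambda\le t\mu(z)$,
\begin{eqnarray*}
\lambda\,\EE\left[\log^2\frac{f(X)}{f(Xz)}\right] & \le & \min\left\{1,\,4\cV(\lambda)\right\}.
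\end{eqnarray*}
\end{proposition}

\begin{proof}
Let $D:=\log\frac{f(X)}{f(Xz)}$. We have $\EE[e^D]\le1+\frac1\lambda$ by Lemma \ref{lm:ratio}, while $\EE[e^{-D}]\le\sum_xf(xz)=1$. In particular, $\sigma:=\EE[D^2]^{1/2}$ is finite. The function $u\mapsto\cosh\sqrt u=\sum_{k\ge0}\frac{u^k}{(2k)!}$ is convex on $[0,\infty)$, so Jensen's inequality applied to $D^2$ gives
\begin{eqnarray*}
\left(e^{\sigma/2}-e^{-\sigma/2}\right)^2 & = & 2\cosh\sigma-2 \ \le \ \EE\left[e^D+e^{-D}\right]-2 \ \le \ \frac1\lambda.
\end{eqnarray*}
Now $e^{\sigma/2}-e^{-\sigma/2}$ is at least $\sigma$, and also at least $e^{\sigma/2}-1$. Therefore $\sigma\le1/\sqrt\lambda$ and $\sigma\le2\log(1+1/\sqrt\lambda)$, which are the two claimed bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general} and of (\ref{upper})]
Apply Lemma \ref{lm:poincare} to $g=\log f$, extended by $0$ where $f$ vanishes. By Lemma \ref{lm:ratio}, the points $X,Xz_1,\ldots,Xz_m$ almost surely lie in $\{f>0\}$, so
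\begin{eqnarray*}
\Varent(X) & \le & \sum_{j=1}^m r_jt\,\EE\left[\log^2\frac{f(X)}{f(Xz_j)}\right].
\end{eqnarray*}
Since $r_j\le\mu(z_j)$, Proposition \ref{pr:gradient} with $(z,\lambda)=(z_j,r_jt)$ bounds the $j$-th term as required.
\end{proof}

\begin{remark}[One generator at a time]
The rates $t\mu-\lambda\delta_z$ of $Y$ need not be conjugacy-invariant, so (\ref{split}) cannot in general be iterated to split off all the generators, as it can on an Abelian group. This does not matter, because each term in Lemma \ref{lm:poincare} involves only one generator.
\end{remark}

\subsection{The free Abelian walk}
\label{sec:free}

The coordinates of the free Abelian walk are independent, and the $i$-th one at time $t$ is the difference of two independent Poisson variables with mean $\mu_it$. By additivity of varentropy, the next lemma implies (\ref{lower}) and completes the proof of Theorem \ref{th:main}.

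\begin{lemma}[Sharpness]\label{lm:sharp}
Let $X=A-B$, where $A$ and $B$ are independent Poisson variables with mean $\lambda>0$. Then $\Varent(X)\ge\frac14\cV(\lambda)$.
\end{lemma}

\begin{proof}
The mass function $f$ of $X$ is positive and even on $\dZ$. Let $g:=-\log f\ge0$, and note that $g(X)\in L^2$ by (\ref{upper}). Set
\begin{eqnarray*}
K & := & \EE\left[g(X+1)-g(X)\right].
\end{eqnarray*}
For $h\ge0$, the Poisson relation used in (\ref{ratio}) gives Chen's identity $\EE[Ah(A)]=\lambda\EE[h(A+1)]$ \cite{Chen}, and likewise for $B$. Hence $\EE[Ag(X)]=\lambda\EE[g(X+1)]$ and $\EE[ABg(X)]=\lambda^2\EE[g(X)]$. It follows that $K$ is finite and, since $g$ is even, that
\begin{eqnarray*}
\Cov(A,g(X)) \ = \ \Cov(B,g(X)) \ = \ \lambda K & \textrm{ and } & \Cov(AB,g(X)) \ = \ 0.
\end{eqnarray*}
Let $b:=\lambda+\frac12$ and $W:=(A-b)(B-b)$. Then $\Cov(W,g(X))=-2b\lambda K$, while $\Var(W)=(\lambda+\frac14)^2-\frac1{16}=b\lambda$. By the Cauchy--Schwarz inequality,
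\begin{eqnarray}
\label{CS}
\Varent(X) & \ge & 4b\lambda K^2.
\end{eqnarray}
To bound $K$ from below, let $\theta:=\log(1+\frac1{2\lambda})$. Since $\EE[X]=0$, Jensen's inequality gives
\begin{eqnarray*}
-K & = & \EE\left[\log\frac{e^{\theta X}f(X+1)}{f(X)}\right]
\ \le \ \log\EE\left[e^{\theta(X-1)}\right]
\ = \ \lambda(e^\theta-1)(1-e^{-\theta})-\theta
\ \le \ -\frac\theta2,
\end{eqnarray*}
where the last step uses $\lambda(e^\theta-1)=\frac12$ and $1-e^{-\theta}\le\theta$. Thus (\ref{CS}) yields $\Varent(X)\ge\frac\lambda4(2\sqrt b\,\theta)^2$. Finally, Bernoulli's inequality with exponent $2\sqrt b\ge1$ shows that
\begin{equation*}
2\sqrt b\,\theta \ \ge \ \log\left(1+\frac{\sqrt b}{\lambda}\right) \ \ge \ \log\left(1+\frac1{\sqrt\lambda}\right).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
C.~An\'e and M.~Ledoux.
On logarithmic Sobolev inequalities for continuous time random walks on graphs.
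\emph{Probab. Theory Related Fields}, 116:573--602, 2000.

\bibitem{BE}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BHS}
G.~Blachar, J.~Hermon and J.~Salez.
Cutoff on abelian groups.
arXiv:2611.23180, 2026.

\bibitem{BM}
S.~Bobkov and M.~Madiman.
Concentration of the information in data with log-concave distributions.
\emph{Ann. Probab.}, 39:1528--1543, 2011.

\bibitem{Cac}
T.~Cacoullos.
On upper and lower bounds for the variance of a function of a random variable.
\emph{Ann. Probab.}, 10:799--809, 1982.

\bibitem{Cha}
D.~Chafa\"{\i}.
Entropies, convexity, and functional inequalities.
\emph{J. Math. Kyoto Univ.}, 44:325--363, 2004.

\bibitem{Chen}
L.~H.~Y.~Chen.
Poisson approximation for dependent trials.
\emph{Ann. Probab.}, 3:534--545, 1975.

\bibitem{CT}
T.~M.~Cover and J.~A.~Thomas.
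\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani.
Generating a random permutation with random transpositions.
\emph{Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem{HHPS}
J.~Hermon, X.~Huang, F.~Pedrotti and J.~Salez.
Concentration of information on discrete groups.
arXiv:2409.16869, 2024.

\bibitem{Oka}
K.~Okamura.
Cutoff on non-negatively curved chains without symmetric support condition.
arXiv:2609.28518, 2026.

\bibitem{PS1}
F.~Pedrotti and J.~Salez.
A new cutoff criterion for non-negatively curved chains.
arXiv:2501.13079, 2025.

\bibitem{PS2}
F.~Pedrotti and J.~Salez.
The local product condition implies cutoff.
arXiv:2607.05345, 2026.

\bibitem{S1}
J.~Salez.
Cutoff for non-negatively curved Markov chains.
\emph{J. Eur. Math. Soc.}, 26:4375--4392, 2024.

\bibitem{S2}
J.~Salez.
Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon.
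arXiv:2508.21055, 2025.

\end{thebibliography}
\end{document}
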